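\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On the degree of ill-posedness of nonlinearity imaging\\ with fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the coefficient of nonlinearity $\kappa(x)$ in the
Westervelt equation with time fractional damping can be recovered when sources and
receivers lie outside the object. For $\kappa$ bounded in $H^m$ and noise level
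$\delta$ the error is $O(|\log\delta|^{-m/\gamma})$, where $\gamma=1$ for the
Caputo--Wismer model of any order and $\gamma=1-\alpha$ for the fractional Zener model
of order $\alpha$. This rate is attained for the full nonlinear problem, without
smallness of $\kappa$, by one experiment and one regularised Newton step. All
experiments together cannot improve its exponent. For space fractional damping we show
that one interior source and one point receiver give H\"older stability, and that this
is impossible for the time fractional models.
\end{abstract}

{\small\noindent{\bf Keywords:} inverse problems, Westervelt equation, fractional
damping, optimal stability.

\noindent{\bf AMS classification:} 35R30, 35R11, 35R25, 65J20}

\section{Introduction}

In nonlinearity parameter imaging one sends ultrasound through a lossy medium and seeks
the coefficient $\kappa(x)$ in the damped Westervelt equation
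\begin{equation}\label{eq:west}
u_{tt}-\triangle u+Du=\kappa(x)(u^2)_{tt}+r\ \text{ in }\Omega\times(0,T),
\qquad u=0\ \text{ for }t<0,
\end{equation}
from the pressure recorded on a surface or at a point $\Sigma$,
\begin{equation}\label{eq:obs}
F_r(\kappa)=\tr_\Sigma u=u|_{\Sigma\times(0,T)} .
\end{equation}
Here $r$ is the excitation and the operator $D$ contains fractional derivatives that
model the power law attenuation of tissue.

Kaltenbacher and Rundell studied this problem for classical damping in \cite{KR0} and
for fractional damping in \cite{KR}. They proved injectivity of the linearisation
$F_r'(0)$ for a separable source acting throughout the object. The question guiding
\cite{KR} is how the fractional orders affect the degree of ill-posedness. It was
approached there through the poles of the relaxation functions and through numerical
experiments with a frozen Newton method, but no stability estimate was obtained.

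Later work has mostly concerned damping of integer order. The full boundary map
determines $\kappa$ in the undamped \cite{AUZ} and the strongly damped \cite{AP2}
Westervelt equation. Stability estimates from this map are known for the undamped
equation \cite{W} and for the Jordan--Moore--Gibson--Thompson equation \cite{FQZZ}. For
the latter, one or two time periodic excitations give local uniqueness and stability
near a separable reference state \cite{K1,K2}. In the linear problem of photoacoustics,
a lower order fractional damping term preserves stability \cite{AP1}, while strong
attenuation forces rapid decay of the singular values \cite{ESS}. A physical rule places
the resolution limit at the frequency whose amplitude is damped to the noise level
\cite{BBHH}. We know of no earlier stability estimate, optimal or not, for
\eqref{eq:west}, \eqref{eq:obs} with the fractional models of \cite{KR}.

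In this paper we show that for time fractional damping the best possible $L^2$ error, for
$\kappa$ bounded in $H^m$ and data with noise level $\delta$, is governed by
\begin{equation}\label{eq:rate}
|\log\delta|^{-m/\gamma},\qquad
\gamma=\begin{cases}1&\text{Caputo--Wismer, or Zener with unequal orders,}\\
1-\alpha&\text{Zener with both orders equal to }\alpha\in(0,1).\end{cases}
\end{equation}
Theorem~\ref{th:upper} attains this rate with a single source outside the object and a
single Newton step from $\kappa=0$. If $\gamma=1$, one fixed source serves all noise
levels, and an arbitrarily small boundary patch and an arbitrarily short time suffice.
Theorem~\ref{th:lower} shows that the whole nonlinear map $r\mapsto F_r(\kappa)$ on
bounded exterior sources gives no better exponent. Thus the order of the Caputo--Wismer
model affects only constants, whereas the Zener model becomes more stable as its order
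increases. Space fractional damping behaves differently. One interior source and one
point receiver then give H\"older stability (Theorem~\ref{th:space}), which no such
experiment can do in the time fractional case (Proposition~\ref{prop:point}).

The sound speed is constant throughout. For $\gamma<1$ the upper and lower bounds agree
up to a constant factor, and the source is chosen according to the noise level, as it is
in Theorem~\ref{th:space}. For $\gamma=1$ the bounds agree in the exponent. We do not
treat exterior sources for space fractional damping.

Several ideas are borrowed. Mixing a pump wave with a probe wave goes back to
\cite{ISL}, placing infinitely many inputs in one experiment is in the spirit of
\cite{KLLY}, and balancing amplitude against noise is used in \cite{LLPT}. Logarithmic
estimates by exponential solutions and frequency splitting originate in \cite{Al}.
Exponential instability is usually proved by an entropy count \cite{M,KRS}. Such a count
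is not well suited to a nonlinear map on infinitely many sources, and we use instead
that the data depend smoothly on the position of an inclusion, however rough it is.

Section~\ref{sec:imaging} fixes the setting and Section~\ref{sec:forward} treats the
forward problem. Section~\ref{sec:linear} constructs the excitation,
Section~\ref{sec:ill} contains the lower bounds and Section~\ref{sec:rec} the
reconstructions.

\section{The imaging problem}\label{sec:imaging}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain with smooth boundary. We write
$\A=-\triangle$, with homogeneous Neumann conditions unless stated otherwise. Its domain
$V$, with the $H^2(\Omega)$ norm, is closed under multiplication and
$\|vw\|_V\le C\|v\|_V\|w\|_V$. The object is a nonempty open set $\Omega_0$ with
$\overline{\Omega_0}\subset\Omega$. For $m\ge2$ and an arbitrary $M>0$ we set
\[
H^m_{\Omega_0}=\{q\in H^m(\R^d;\R):\operatorname{supp}q\subset\overline{\Omega_0}\},\qquad
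\K=\{\kappa\in H^m_{\Omega_0}:\|\kappa\|_{H^m}\le M\}.
\]
Sources belong to $L^2(0,T;V)$, and $\|r\|$ denotes the norm in this space. A source is
called \emph{exterior} if it vanishes on $\Omega_0\times(0,T)$. Data are measured in
$L^2(\Sigma\times(0,T))$. Since solutions vanish for $t<0$, the derivative
$\partial_t^\alpha$ acts on Laplace transforms as multiplication by $s^\alpha$.

\medskip\noindent{\bf Time fractional models.} These have
$D=b_1\A\partial_t^{\alpha_1}+b_2\partial_t^{2+\alpha_2}$, and we distinguish two cases.
\begin{itemize}
\item[(P)] $b_1>0$, $b_2\ge0$, $0\le\alpha_2<\alpha_1\le1$, with $\alpha_2=0$ if $b_2=0$.
This comprises the Caputo--Wismer model ($b_2=0$) and the Zener model with unequal
orders. We put $\gamma=1$. The set $\Sigma$ is $\partial\Omega$ or, if
$\Omega\setminus\overline{\Omega_0}$ is connected, any nonempty open subset of
$\partial\Omega$.
\item[(H)] $b_1>b_2>0$, $\alpha_1=\alpha_2=\alpha\in(0,1)$. This is the Zener model with
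equal orders. We put $\gamma=1-\alpha$ and $\Sigma=\partial\Omega$.
\end{itemize}
The symbol of the linear part of \eqref{eq:west} is
\[
\omega(\lambda,s)=g(s)\bigl(\lambda+k(s)^2\bigr),\qquad g(s)=1+b_1s^{\alpha_1},\qquad
k(s)=s\sqrt{(1+b_2s^{\alpha_2})/g(s)} .
\]
Let $\theta=1-(\alpha_1-\alpha_2)/2$. As $|s|\to\infty$ in the right half plane,
\begin{equation}\label{eq:k}
k(s)=k_0s^\theta(1+o(1)),\qquad\text{and in case (H)}\quad
k(s)=k_0s+k_1s^\gamma(1+o(1)),
\end{equation}
with $k_0>0$ and $k_1=\frac{k_0}2(\frac1{b_2}-\frac1{b_1})>0$. Since $\theta<1$ in case
(P), in both cases there are $\sigma_0\ge1$ and $c>0$ such that
\begin{equation}\label{eq:att}
|k(s)|\ge c|s|^\theta,\qquad \Re k(s)\ge\max\{1,c|k(s)|^\gamma\}
\qquad\text{for }\Re s\ge\sigma_0 .
\end{equation}
So $\gamma$ is the exponent of attenuation as a function of the wave number.

\medskip\noindent{\bf Space fractional models.} These have
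$D=b\A^\beta\partial_t^\alpha$ with $b>0$ and $\alpha,\beta\in(0,1)$. They appear only
in Section~\ref{sec:space}; until then we assume (P) or (H).

\section{Analysis of the forward problem}\label{sec:forward}

We use the following consequence of the Plancherel and Paley--Wiener theorems. Let
$\mathcal M(s)$ be holomorphic on $\Re s\ge\sigma$, with values in the operators between
two Hilbert spaces and with norm at most $C$. Then $\mathcal M(\partial_t)$ is causal,
commutes with $\partial_t$ and with shifts in time, and satisfies
\begin{equation}\label{eq:mult}
\|e^{-\sigma t}\mathcal M(\partial_t)v\|_{L^2(-\infty,t_1)}\le
C\|e^{-\sigma t}v\|_{L^2(-\infty,t_1)},\qquad t_1\le\infty .
\end{equation}
Moreover $\mathcal M(\partial_t)[e^{st}v]=e^{st}\mathcal M(s)v$ for $\Re s>\sigma$ and
constant $v$.

Put $R(k)=(\A+k^2)^{-1}$ and $\G(s)=s^2\omega(\A,s)^{-1}=\frac{s^2}{g(s)}R(k(s))$. For
$\lambda\ge0$ we have $|\lambda+k^2|=|k+i\sqrt\lambda|\,|k-i\sqrt\lambda|\ge|k|\Re k$.
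Hence
\begin{equation}\label{eq:G}
\Bigl|\frac{s^2}{\omega(\lambda,s)}\Bigr|\le\frac{|s|^2}{|g|\,|k|\Re k}\le C
\qquad(\lambda\ge0,\ \Re s\ge\sigma_0).
\end{equation}
Indeed, the middle term is at most $C/|1+b_2s^{\alpha_2}|$ in case (P) and at most
$C|s|^{2-\alpha-1-\gamma}=C$ in case (H). With $\G=\G(\partial_t)$, equation
\eqref{eq:west}, understood in the sense of distributions, is equivalent to
\begin{equation}\label{eq:fix}
u=u_0+\G(\kappa u^2),\qquad u_0=\G\,\partial_t^{-2}r .
\end{equation}

Let $X_t=\{v\in H^1(0,t;V):v(0)=0\}$, normed by $\|\partial_tv\|_{L^2(0,t;V)}$. By
\eqref{eq:mult} and \eqref{eq:G} we have $\|u_0\|_{X_T}\le C\|r\|$ and
\[
\|\G(\kappa vw)\|_{X_t}\le C_*\|\kappa\|_{H^2}\|v\|_{X_t}\|w\|_{X_t},\qquad 0<t\le T .
\]
Suppose that $8C_*\|\kappa\|_{H^2}\|u_0\|_{X_T}\le1$. Then the right hand side of
\eqref{eq:fix} is a contraction on the ball of radius $2\|u_0\|_{X_t}$ in $X_t$, for
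every $t\le T$. Any solution in $X_T$ lies in the ball for $t=T$, because
$\phi(t)=\|u\|_{X_t}$ is continuous, starts from zero and satisfies
$\phi\le\|u_0\|_{X_T}+C_*\|\kappa\|_{H^2}\phi^2$. Finally,
$u-u_0-\G(\kappa u_0^2)=\G(\kappa(u+u_0)\G(\kappa u^2))$. This gives the following
result; for well-posedness of related third order models see \cite{KN}.

\begin{proposition}\label{prop:forward}
If $\kappa\in H^2_{\Omega_0}$ and $8C_*\|\kappa\|_{H^2}\|u_0\|_{X_T}\le1$, then
\eqref{eq:west} has a unique solution $u\in X_T$. It depends continuously on $\kappa$,
and for all $t\le T$
\[
\|u\|_{X_t}\le2\|u_0\|_{X_t},\qquad
\|u-u_0-\G(\kappa u_0^2)\|_{X_t}\le C\|\kappa\|_{H^2}^2\|u_0\|_{X_t}^3 .
\]
In particular $F_r'(0)q=\tr_\Sigma\G(qu_0^2)$.
\end{proposition}

\section{Stability of the linearised forward operator}\label{sec:linear}

We now construct an exterior source for which $F_r'(0)q$ controls the Fourier transform
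$\mathcal Fq(\xi)=\int qe^{i\xi\cdot x}dx$, and for which the nonlinear remainder is
negligible. The construction contains a large constant $\Lambda\ge1$, fixed at the end.
In this section $C$ may depend on $T$, $M$ and $\Lambda$. The constants $c$,
$C_0,\dots,C_4$, $\vartheta$, $\vartheta'$ and the $O$-terms depend only on $\Omega$,
$\Omega_0$, $\Sigma$ and the damping parameters.

\subsection{The excitation}

Choose $\varrho$ with $|x|\le\varrho-1$ on $\Omega$, and a real
$\zeta\in C_c^\infty(\Omega)$ equal to one near $\overline{\Omega_0}$. For a unit vector
$e$ put
\[
d_e(x)=x\cdot e+\varrho\ge1,\qquad \mathcal P_e(s)=e^{-k(s)d_e}.
\]
This function is annihilated by $-\triangle+k(s)^2$. By \eqref{eq:att} its norm in any
$H^j(\Omega)$ decays faster than every power of $|s|$. So $\mathcal P_e(\partial_t)$
turns a square integrable signal into a smooth damped plane wave.

Write $\xi=\xi_1e+\xi'$ with $\xi'\perp e$, and choose $J$ unit vectors whose cones
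$\mathcal V(e)=\{\xi:|\xi'|\le|\xi_1|/10\}$ cover $\R^d$. Let $(e_n)$ run through them
with period $J$. For large $n$ define
\[
K_n=2^n,\qquad E_n=e^{\Lambda K_n},\qquad \ell_n=\Lambda K_n/S_n ,
\]
where $S_n\ge2\sigma_0$ is a real solution of $k(S_n)=K_n$. By \eqref{eq:k},
$S_n\sim(K_n/k_0)^{1/\theta}$. We use the indices
\[
\mathcal N=\{n\ge n_0\}\ \text{ in case (P)},\qquad
\mathcal N=\{n_0,\dots,n_0+J-1\}\ \text{ in case (H)},
\]
with $n_0$ large. Place disjoint intervals $I_n=(t_n-3\ell_n,t_n+\ell_n)$,
$n\in\mathcal N$, in $(0,T)$ so that \emph{larger indices come earlier}. In case (P) the
$\ell_n$ are summable, so this is possible for every $T>0$. In case (H) we have
$\ell_n\to\Lambda k_0$, and we assume $T\ge T_0:=5J\Lambda k_0$.

The $n$th signal consists of a growing exponential (the pump) and a much weaker step
(the probe):
\begin{equation}\label{eq:source}
\varphi_n(t)=E_n^{-6}\bigl(e^{S_n(t-t_n)}+E_n^{-1}\mathbf 1_{t>t_n}\bigr)\mathbf 1_{I_n}(t),
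\qquad u_0=\zeta\sum_{n\in\mathcal N}\mathcal P_{e_n}(\partial_t)\varphi_n .
\end{equation}
The field $u_0$ is produced by the real, smooth source
\begin{equation}\label{eq:r}
r=g(\partial_t)[\A,\zeta]\sum_{n\in\mathcal N}\mathcal P_{e_n}(\partial_t)\varphi_n .
\end{equation}
It is supported where $\nabla\zeta$ is, hence it is exterior. Since
$e^{S_n\ell_n}=E_n$, we have $|\varphi_n|\le2E_n^{-5}$. By causality,
$\|u_0\|_{X_{t_n+\ell_n}}\le CE_n^{-5}$, and likewise
$\|u_0\|_{X_T}+\|r\|\le CE_{n_0}^{-5}$. For large $n_0$ we therefore have $\|r\|\le1$,
Proposition~\ref{prop:forward} applies to every $\kappa\in\K$, and
\begin{equation}\label{eq:remainder}
\|F_r(\kappa)-F_r(0)-F_r'(0)\kappa\|_{L^2(\Sigma\times I_n)}\le CE_n^{-15},
\qquad n\in\mathcal N .
\end{equation}

\subsection{Estimate of the Fourier transform}

Fix $n\in\mathcal N$ and drop this index. Assume that
\begin{equation}\label{eq:hyp}
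q\in H^m_{\Omega_0},\qquad\|q\|_{H^m}\le1,\qquad
\|F_r'(0)q\|_{L^2(\Sigma\times I)}\le E^{-14}.
\end{equation}

\noindent{\bf Step 1: isolating the product of pump and probe.}
Shift time so that $t_n=0$. Then $I=(-3\ell,\ell)$ and all signals vanish for $t<-T$.
For $t<\ell$ we have $u_0=E^{-6}\zeta\,(v_1+E^{-1}v_2+v_3)$, where
\[
v_1=e^{St-Kd_e},\quad v_2=\mathcal P_e(\partial_t)\mathbf 1_{t>0},\quad
v_3=-\mathcal P_e(\partial_t)[e^{St}\mathbf 1_{t<-3\ell}]
+E^6\!\!\sum_{j\in\mathcal N,\,j>n}\!\!\mathcal P_{e_j}(\partial_t)\varphi_j .
\]
Let $\|v\|_*=\|e^{-\sigma_0t}v\|_{L^2(-\infty,\ell;H^2(\Omega))}$. Since
$e^{-3S\ell}=E^{-3}$ and $E_{n+1}=E^2$, estimate \eqref{eq:mult} gives
\[
\|v_2\|_*+\|\partial_tv_2\|_*\le C,\qquad \|v_3\|_*+\|\partial_tv_3\|_*\le CE^{-3}.
\]
The same bounds follow for $\sup_{t<\ell}\|v_j(t)\|_{H^2}$, $j=2,3$, while
$\sup_{t<\ell}\|v_1(t)\|_{H^2}\le CE$. Consequently
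\[
\|E^{12}qu_0^2-qv_1^2-2E^{-1}qv_1v_2\|_*\le CE^{-2}.
\]
Applying $\tr_\Sigma\G$ and using \eqref{eq:hyp} we obtain
\begin{equation}\label{eq:split}
\|e^{2St}\psi+2E^{-1}y\|_{L^2(\Sigma\times I)}\le CE^{-2},\qquad
\psi=\tr_\Sigma\G(2S)[qe^{-2Kd_e}],\quad y=\tr_\Sigma\G(qv_1v_2).
\end{equation}
Here $y$ is defined for all times and vanishes for $t<0$. Restricting \eqref{eq:split}
to $t<0$ yields $\|\psi\|_{L^2(\Sigma)}\le C\sqrt S\,E^{-2}$.

Now let $\Re s=2S$ and $s_+=s+S$. Multiplying the function in \eqref{eq:split} by
$e^{-s_+t}$ and integrating over $(0,\ell)$ gives
\[
\Bigl\|\int_0^\ell e^{-s_+t}y\,dt\Bigr\|_{L^2(\Sigma)}
\le CE\bigl(E^{-2}+S^{-1}\|\psi\|_{L^2(\Sigma)}\bigr)\le CE^{-1}.
\]
By \eqref{eq:mult} with $\sigma=2S$ we have
$\|e^{-2St}y\|_{L^2(\Sigma\times\R)}\le C\|e^{-St}v_2\|_{L^2(\R;H^2)}\le C$. So the
integral over $(\ell,\infty)$ is bounded by $Ce^{-S\ell}=CE^{-1}$ as well. The complete
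Laplace transform is
\[
\hat y(s_+)=\frac{s_+^2}{s\,g(s_+)}\tr_\Sigma w,\qquad
w=R(k_+)f,\quad k_+=k(s_+),\quad f=qe^{-(K+k(s))d_e}.
\]
The scalar factor is bounded away from zero, and $\|f\|_{H^2}\le C$ by \eqref{eq:att}.
We conclude that
\begin{equation}\label{eq:w}
\|w\|_{L^2(\Sigma)}\le CE^{-1},\qquad\|w\|_{H^2(\Omega)}\le C\qquad(\Re s=2S).
\end{equation}

\noindent{\bf Step 2: testing with exponential solutions.}
Let $\eta\in\mathbb C^d$ satisfy $\eta\cdot\eta=k_+^2$ and put $v=e^{\eta\cdot x}$. We
claim that, for some $\vartheta\in(0,1]$,
\begin{equation}\label{eq:test}
\Bigl|\int fv\,dx\Bigr|\le C(1+|\eta|)\,e^{\varrho|\Re\eta|+C_0K}E^{-\vartheta},
\end{equation}
provided $\Sigma=\partial\Omega$ or $|s|\le3S$. If $\Sigma=\partial\Omega$, this follows
from \eqref{eq:w} and Green's formula
$\int fv\,dx=\int_{\partial\Omega}w\,\partial_\nu v$.

Otherwise $\mathcal O=(\Omega\setminus\overline{\Omega_0})\times(-2,2)$ is connected, and
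we use the interior H\"older stability of the Cauchy problem
\cite[Theorem 1.7]{ARRV}. Combined with interpolation of the trace between $L^2$ and
$H^{3/2}$, it states the following. For each compact $G\subset\mathcal O$ there is
$\vartheta\in(0,1)$ such that every harmonic $U\in H^2(\mathcal O)$ with
$\partial_\nu U=0$ on $\Sigma\times(-2,2)$ satisfies
\[
\|U\|_{L^2(G)}\le C\|U\|_{H^2(\mathcal O)}^{1-\vartheta}
\|U\|_{L^2(\Sigma\times(-2,2))}^{\vartheta}.
\]
We apply this to $U(x,z)=w(x)\cos(k_+z)$ and $G=\operatorname{supp}\nabla\zeta\times[-1,1]$.
For $|s|\le3S$ we have $k_+=O(K)$, and $\int_{-1}^1|\cos k_+z|^2dz\ge\frac12$. So
\eqref{eq:w} gives
$\|w\|_{L^2(\operatorname{supp}\nabla\zeta)}\le Ce^{C_0K}E^{-\vartheta}$. Since
$\int fv\,dx=\int w\,[\A,\zeta]v\,dx$, we again obtain \eqref{eq:test}.

\medskip\noindent{\bf Step 3: passing to real frequencies.}
Let $\xi\in\mathcal V(e)$ with $|\xi|\le K^{1/\gamma}$. As $q$ is real we may assume
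$\xi_1\le0$. The entire function
\[
Q(z)=\int q(x)e^{(ze+i\xi')\cdot x}dx
\]
satisfies $|Q(z)|\le Ce^{\varrho|\Re z|}$ and $Q(i\xi_1)=\mathcal Fq(\xi)$. Taking
$\eta=i\xi'-\sqrt{k_+^2+|\xi'|^2}\,e$ in \eqref{eq:test}, with the principal root, gives
\begin{equation}\label{eq:Z}
|Q(-Z)|\le C(1+|\eta|)e^{\varrho\Re Z+C_0K}E^{-\vartheta},\qquad
Z=K+k(s)+\sqrt{k_+^2+|\xi'|^2}.
\end{equation}
We show that, as $s$ moves along $\Re s=2S$, the point $-Z$ traces an arc $\mathcal C$
of diameter at least $cK$ inside a disc $|z-i\xi_1|\le C_2K$. Let $C_1\ge1$ be large.

Suppose first that $|\xi|\le C_1K$, which always holds in case (P). Take
$0\le\Im s\le2S$, so that $|s|\le3S$ and $Z=O(K)$. At $\Im s=0$ the value of $Z$ is
real. At $\Im s=2S$ we have $\Im k(s)\ge cK$ and $\Im k_+>0$ by \eqref{eq:k}. The square
root then has positive imaginary part, so $\Im Z\ge cK$.

Suppose next that $|\xi|>C_1K$, so that we are in case (H). Let $\mu=k_0\Im s$ run
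through $[|\xi_1|/4,|\xi_1|]$. Then $S=O(K)$ and $|s|^\gamma=O(K)$, and \eqref{eq:k}
shows that $k(s)$ and $k_+$ both equal $i\mu+O(K)$. The function
$k\sqrt{1+|\xi'|^2/k^2}$ agrees with $\sqrt{k^2+|\xi'|^2}$ for $\Re k>0$, and its
derivative is bounded for $|k|>2|\xi'|$. Since $\mu\ge\frac52|\xi'|$ and $C_1$ is large,
\[
\bigl|Z-i\bigl(\mu+\sqrt{\mu^2-|\xi'|^2}\bigr)\bigr|\le C_3K,
\]
with $C_3$ independent of $C_1$. The bracket increases from at most $|\xi_1|/2$ to at
least $1.9|\xi_1|$. Hence $-Z$ comes within $C_3K$ of $i\xi_1$ and, for $C_1$ large,
then leaves the disc of radius $(C_3+1)K$. A subarc has the required properties.

On $\mathcal C$ we have $\Re Z\le C_2K$ and $|\eta|\le CK^{1/\gamma}$. By Beurling's
projection theorem \cite[Section III.9]{GM}, applied after a M\"obius map, an arc of
diameter at least $c'$ in $\{|z|\le\frac12\}$ has harmonic measure at least
$\vartheta'(c')>0$ at the centre of the unit disc. The two constants theorem in the disc
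$|z-i\xi_1|<2C_2K$ and \eqref{eq:Z} therefore give
\[
|\mathcal Fq(\xi)|\le Ce^{C_4K}E^{-\vartheta\vartheta'}
=Ce^{(C_4-\vartheta\vartheta'\Lambda)K}.
\]
None of $C_4$, $\vartheta$, $\vartheta'$ depends on $\Lambda$. We fix
$\Lambda=(C_4+2)/(\vartheta\vartheta')$, which also fixes $T_0$, and absorb $C$ by
taking $n_0$ large.

\begin{proposition}\label{prop:linear}
Assume (P) with $T>0$, or (H) with $T\ge T_0$. For all sufficiently large $n_0$ and all
$n\in\mathcal N$, the source \eqref{eq:r} satisfies \eqref{eq:remainder}, and
\eqref{eq:hyp} implies
\[
|\mathcal Fq(\xi)|\le e^{-K_n}\qquad\text{for }\xi\in\mathcal V(e_n),\ |\xi|\le K_n^{1/\gamma}.
\]
\end{proposition}

\section{Ill-posedness of the nonlinear inverse problem}\label{sec:ill}

\subsection{All exterior experiments}

We compare two oscillating coefficients whose oscillations are shifted by half a period.
Fix $\bar r>0$, and concentric balls $B_j$ of radius $j\varepsilon$ with
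$B_6\subset\Omega_0$. Choose $\zeta_1\in C_c^\infty(B_3)$ equal to one on $B_2$, and
$\zeta_2\in C_c^\infty(B_6)$ equal to one on $B_5$. Let
$\T_\tau v(x)=v(x_1-\tau,x_2,\dots)$ and
$\mathcal X=\{v\in H^1(0,T;H^2(B_3)):v(0)=0\}$. For $|\tau|\le\varepsilon$ define
\[
\G_\tau v=\bigl(\T_{-\tau}\G\T_\tau(\zeta_1v)\bigr)|_{B_3},\qquad
\mathcal B_\tau v=\tr_{\partial\Omega}\G\T_\tau(\zeta_1v),\qquad
u_{0,\tau}=(\T_{-\tau}u_0)|_{B_3}.
\]
Translation is not differentiable on $\mathcal X$. Nevertheless these three objects are
very regular in $\tau$.

\begin{lemma}\label{lem:position}
The operators $\G_\tau:\mathcal X\to\mathcal X$ and
$\mathcal B_\tau:\mathcal X\to L^2(\partial\Omega\times(0,T))$, and the function
$u_{0,\tau}\in\mathcal X$, depend smoothly on $\tau$ in norm. Their $n$th derivatives
are bounded by $C^{n+1}n!^{1/\gamma}$, uniformly over exterior sources with
$\|r\|\le\bar r$.
\end{lemma}

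\begin{proof}
Let $R_0=(-\triangle+k^2)^{-1}$ on $\R^d$. It is convolution with $\Phi_k$, which for
$d=1,2,3$ equals
\[
\frac{e^{-k|x|}}{2k},\qquad\frac1{2\pi}\int_0^\infty e^{-k|x|\cosh t}dt,\qquad
\frac{e^{-k|x|}}{4\pi|x|}.
\]
Around each $x$ with $\varepsilon/2\le|x|\le12\varepsilon$, the function $\Phi_k$
extends holomorphically to a polydisc of radius $c\Re k/|k|$. It is bounded there by
$Ce^{-c\Re k}$. Cauchy's estimates and \eqref{eq:att} give, for derivatives of order $n$,
\begin{equation}\label{eq:kernel}
|\partial^n\Phi_k(x)|\le C^{n+1}n!\,|k|^{(1-\gamma)n}e^{-2c'|k|^\gamma}
\le C^{n+1}n!^{1/\gamma}e^{-c'|k|^\gamma}.
\end{equation}

The first order operator $P=[\A,\zeta_2]$ has coefficients supported in the shell
$B_6\setminus B_5$. Write $R=R(k)$. Applying $\A+k^2$ to $\zeta_2R_0f$, and
$-\triangle+k^2$ to $\zeta_2Rf$, shows that
\begin{align}
Rf&=\zeta_2R_0f-RPR_0f&&\text{in }\Omega,\quad\text{if }\operatorname{supp}f\subset B_4,
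\label{eq:id1}\\
Rf&=R_0(\zeta_2+PR)f&&\text{in }B_5,\quad\text{if }f=0\text{ in }B_5 .\label{eq:id2}
\end{align}
So for $f$ supported in $B_4$ we have $Rf=R_0f-R_0(\zeta_2+PR)PR_0f$ in $B_4$, and
$Rf=-RPR_0f$ on $\partial\Omega$.

The term $R_0f$ commutes with translations. It contributes to $\G_\tau$ an operator that
is independent of $\tau$, and bounded by \eqref{eq:G}. In all remaining terms of $\G_\tau$
and $\mathcal B_\tau$, each translation is adjacent to a factor $R_0$ acting between
$B_4$ and the shell. By \eqref{eq:id2} the same is true for
$\hat u_0=g^{-1}R\hat r$. Derivatives in $\tau$ thus fall on $\Phi_k$ in the region
where \eqref{eq:kernel} holds. The other factors grow at most polynomially in $|s|$,
since $\|R\|_{L^2\to H^2}\le C|k|^2$, and are absorbed by $e^{-c'|k|^\gamma}$. Leibniz'
rule and \eqref{eq:mult} complete the proof.
\end{proof}

Let $\gamma'=\gamma$ in case (H), and let $\gamma'\in(0,1)$ be arbitrary in case (P).
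Since $\gamma'<1$, there is a nonzero $a\in C_c^\infty(B_1)$ with $a\ge0$ and
$|\partial^na|\le C^{n+1}n!^{1/\gamma'}$. For large $N$ consider
\[
\kappa_\tau(x)=\mu N^{-m}a(x)\bigl(1+\cos N(x_1-\tau)\bigr),\qquad\tau\in\R .
\]
If $\mu>0$ is small, independently of $N$, then $\kappa_\tau\in\K$, and
Proposition~\ref{prop:forward} gives a solution $u_\tau$ for every $\|r\|\le\bar r$. Let
$r$ be exterior. For $|\tau|\le\varepsilon$ the function
$\tilde u=(\T_{-\tau}u_\tau)|_{B_3}$ and the data
$h(\tau)=\tr_{\partial\Omega}(u_\tau-u_0)$ satisfy
\begin{equation}\label{eq:moving}
\tilde u=u_{0,\tau}+\G_\tau(\tilde\kappa\tilde u^2),\qquad
h(\tau)=\mathcal B_\tau(\tilde\kappa\tilde u^2),\qquad
\tilde\kappa=\mu N^{-m}(\T_{-\tau}a)\,(1+\cos Nx_1).
\end{equation}
The oscillating factor in $\tilde\kappa$ no longer depends on $\tau$.

For smooth functions of $\tau$ with values in a Banach space we use the complete norm
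\[
[v]=\sum_{n\ge0}\frac{\rho^n}{n!^{1/\gamma'}}\sup_{|\tau|\le\varepsilon}\|\partial_\tau^nv\| .
\]
By Leibniz' rule and $\binom nj\le\binom nj^{1/\gamma'}$, every bounded bilinear map is
bounded for $[\,\cdot\,]$ with the same constant. If $\rho>0$ is small,
Lemma~\ref{lem:position} gives $[\G_\tau]+[\mathcal B_\tau]+[u_{0,\tau}]\le C$. Since
$m\ge2$, we also have $[\tilde\kappa]\le C\mu$ with values in $H^2$. These bounds are
uniform in $N$ and $r$.

For small $\mu$, the contraction principle therefore solves the first equation in
\eqref{eq:moving} with $[\tilde u]\le C$. For each fixed $\tau$ that equation has at most
one solution in a given ball of $\mathcal X$, again for small $\mu$. So this solution is
$(\T_{-\tau}u_\tau)|_{B_3}$, and it follows that $[h]\le C$.

On the other hand $h$ has period $2\pi/N$, because $\kappa_\tau$ has. Each derivative of
$h$ has mean zero over a period, so that
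$\sup\|h^{(j)}\|\le\frac{2\pi}N\sup\|h^{(j+1)}\|$ for $j\ge1$. Hence for every $n\ge1$
\[
\|h(\pi/N)-h(0)\|\le\Bigl(\frac{2\pi}N\Bigr)^n\sup\|h^{(n)}\|
\le C\Bigl(\frac{2\pi n^{1/\gamma'}}{\rho N}\Bigr)^n .
\]
The choice $n=\lfloor(\rho N/(2\pi e))^{\gamma'}\rfloor$ bounds this by
$Ce^{-cN^{\gamma'}}$. At the same time
\[
\|\kappa_0-\kappa_{\pi/N}\|_{L^2}=2\mu N^{-m}\|a\cos Nx_1\|_{L^2}\ge cN^{-m}.
\]
Taking for $N$ a large multiple of $|\log\delta|^{1/\gamma'}$, we have proved the
following.

\begin{theorem}\label{th:lower}
Let $T,\bar r>0$. Let $\gamma'=1-\alpha$ in case (H), and let $\gamma'\in(0,1)$ be
arbitrary in case (P). There is $c>0$ such that for every small $\delta>0$ there are
nonnegative $\kappa^\pm\in\K\cap C_c^\infty(\Omega_0)$ with
\[
\|\kappa^+-\kappa^-\|_{L^2}\ge c\,|\log\delta|^{-m/\gamma'},\qquad
\sup_r\|F_r(\kappa^+)-F_r(\kappa^-)\|_{L^2(\partial\Omega\times(0,T))}\le\delta .
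\]
The supremum is over all exterior sources with $\|r\|\le\bar r$.
\end{theorem}

No reconstruction method, using any collection of these experiments, can therefore have
worst case error below $\frac c2|\log\delta|^{-m/\gamma'}$. The source entered the proof
only through the bounds on $\|u_0\|_{X_T}$ and $[u_{0,\tau}]$. So the theorem also covers
the separable fields $u_0=f(x)\chi(t)$ of \cite{KR} with $\chi$ bounded in $H^1(0,T)$,
whenever $f$ is real analytic on some ball in $\Omega_0$.

\subsection{One interior source and one point receiver}

For comparison with Section~\ref{sec:space}, let $\Sigma=\{x_0\}$ with
$x_0\in\overline\Omega\setminus\overline{\Omega_0}$, and let $r$ be any source with
$\|r\|\le\bar r$, possibly acting inside the object. Here $\A$ may also carry Dirichlet
conditions, which changes neither Section~\ref{sec:forward} nor \eqref{eq:id1}. We use
the Borsuk--Ulam theorem as in the theory of nonlinear widths \cite{DHM}.

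Consider $\kappa$ supported in $B_1$ with $\|\kappa\|_{H^m}=\mu$, where $\mu$ is small,
and put $y(\kappa)=\G(\kappa u^2)(x_0,\cdot)=F_r(\kappa)-F_r(0)$. By \eqref{eq:id1},
\eqref{eq:kernel} and \eqref{eq:att}, the symbol that maps $\kappa u^2$ to $y$ has norm
at most $Ce^{-c|s|^{1/p}}$, where $p=1/(\theta\gamma)$. Thus
$\|\partial_t^ny\|_{L^2(0,T)}\le C^{n+1}n!^p$ for all $n$.

Divide $(0,T)$ into $\lceil C'n^{p-1}\rceil$ equal intervals, and let $\Pi$ be the
orthogonal projection onto piecewise polynomials of degree less than $n$. For $C'$ large,
Taylor's formula gives $\|y-\Pi y\|_{L^2}\le Ce^{-n}$. The rank of $\Pi$ is at most
$Cn^p$. Disjointly supported bumps in $B_1$ of width comparable to $n^{-p/d}$ span a
space of larger dimension, on which $\|\kappa\|_{L^2}\ge cn^{-pm/d}\|\kappa\|_{H^m}$. By
the Borsuk--Ulam theorem, the sphere of radius $\mu$ in this space contains a $\kappa$
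with $\Pi y(\kappa)=\Pi y(-\kappa)$. Taking $n$ comparable to $|\log\delta|$ gives the
next statement.

\begin{proposition}\label{prop:point}
Assume the damping is as in (P) or (H), and $\Sigma=\{x_0\}$. There is $c>0$ such that
for every small $\delta>0$ and every source with $\|r\|\le\bar r$ there is $\kappa\in\K$
with
\[
\|F_r(\kappa)-F_r(-\kappa)\|_{L^2(0,T)}\le\delta,\qquad
\|\kappa\|_{L^2}\ge c\,|\log\delta|^{-m/(d\theta\gamma)} .
\]
\end{proposition}

\section{Reconstructions of $\kappa$}\label{sec:rec}

\subsection{Time fractional damping}

We return to the setting of Section~\ref{sec:linear}. Given a small $\delta>0$, let $n$
be the largest integer with $E_{n+J-1}^{14}\le1/\delta$, so that $K_n$ is comparable to
$|\log\delta|$. In case (P) we use the source \eqref{eq:r} with a fixed large $n_0$, and
take $\delta$ so small that $n\ge n_0$. In case (H) we use it with $n_0=n$. Define the
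weight
\[
W_\delta(t)=\sum_{j=n}^{n+J-1}E_j^{14}\mathbf 1_{I_j}(t)\le\frac1\delta .
\]
From data $h^\delta$ we compute one regularised Newton step, starting at zero:
\begin{equation}\label{eq:newton}
\kappa^\delta=\operatorname*{argmin}_{q\in H^m_{\Omega_0}}\
\bigl\|W_\delta\bigl(F_r(0)+F_r'(0)q-h^\delta\bigr)\bigr\|_{L^2(\Sigma\times(0,T))}^2
+\|q\|_{H^m}^2 .
\end{equation}
This is a linear least squares problem with a unique solution.

Let $\kappa\in\K$ and $\|h^\delta-F_r(\kappa)\|_{L^2}\le\delta$. By \eqref{eq:remainder},
the functional in \eqref{eq:newton} is at most $C$ at $q=\kappa$, and hence at
$q=\kappa^\delta$. The triangle inequality gives
\[
\|W_\delta F_r'(0)(\kappa^\delta-\kappa)\|_{L^2}+\|\kappa^\delta-\kappa\|_{H^m}\le C .
\]
So $q=(\kappa^\delta-\kappa)/C$ satisfies \eqref{eq:hyp} for each of the indices
$n,\dots,n+J-1$. The corresponding cones cover $\R^d$, and
Proposition~\ref{prop:linear} yields $|\mathcal Fq(\xi)|\le e^{-K_n}$ for all
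$|\xi|\le N=K_n^{1/\gamma}$. By Plancherel's theorem,
\[
\|q\|_{L^2}^2\le CN^de^{-2K_n}+CN^{-2m}\le C|\log\delta|^{-2m/\gamma}.
\]
Finally, if $\|F_r(\kappa_1)-F_r(\kappa_2)\|_{L^2}\le\delta$, then
$h^\delta=F_r(\kappa_1)$ is an admissible datum for both coefficients. We have arrived at
the main result.

\begin{theorem}\label{th:upper}
Let $m\ge2$ and $M>0$. Assume (P) with any $T>0$, or (H) with $T\ge T_0$, where $T_0$
depends only on the geometry and the damping parameters. There are $C,\delta_0>0$ and,
for each $\delta\in(0,\delta_0)$, an exterior source $r$ with $\|r\|\le1$ such that $F_r$
is defined on $\K$ and the following hold.
\begin{itemize}
\item[(i)] For all $\kappa\in\K$ and all data with
$\|h^\delta-F_r(\kappa)\|_{L^2(\Sigma\times(0,T))}\le\delta$, the Newton step
\eqref{eq:newton} satisfies
\[
\|\kappa^\delta-\kappa\|_{L^2}\le C|\log\delta|^{-m/\gamma}.
\]
\item[(ii)] If $\kappa_1,\kappa_2\in\K$ and
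$\|F_r(\kappa_1)-F_r(\kappa_2)\|_{L^2(\Sigma\times(0,T))}\le\delta$, then
\[
\|\kappa_1-\kappa_2\|_{L^2}\le C|\log\delta|^{-m/\gamma}.
\]
\end{itemize}
In case (P) the source does not depend on $\delta$.
\end{theorem}

By Theorem~\ref{th:lower}, the exponent $m/\gamma$ cannot be increased in either case.
In case (H) the rate itself is optimal.

\subsection{Space fractional damping}\label{sec:space}

Now let $D=b\A^\beta\partial_t^\alpha$ with $\alpha,\beta\in(0,1)$ and, as in \cite{KR},
Dirichlet conditions. Let $\Sigma=\{x_0\}$ with
$x_0\in\Omega\setminus\overline{\Omega_0}$, and let $m\ge6$, so that $\K$ is bounded in
$W^{2,4}\cap W^{1,\infty}$. By \cite[Theorems 3.1 and 3.2]{KR} and the fixed point
estimate that proves them, there are $R_0,C>0$ with the following property. For
$\kappa\in\K$ and $\|r\|\le R_0$, problem \eqref{eq:west} has a unique solution in
$H^2(0,T;L^2)\cap W^{1,\infty}(0,T;V)\cap L^\infty(0,T;\mathcal D(\A^{3/2}))$, and
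$\|u\|_{W^{1,\infty}(0,T;V)}\le C\|r\|$.

The symbol is now $\omega=s^2+\lambda+b\lambda^\beta s^\alpha$. From
$\Re(\omega/s)\ge\Re s$ we get $|\omega|\ge|s|\Re s$. Thus $\partial_t^{-1}\G$ is bounded
on $L^2(0,T;V)$. Using \eqref{eq:fix} twice, we find
$\|u-u_0\|_{L^2(0,T;V)}\le C\|r\|^2$ and
\begin{equation}\label{eq:cubic}
\bigl\|\partial_t^{-1}\bigl(u-u_0-\G(\kappa u_0^2)\bigr)\bigr\|_{L^2(0,T;V)}\le C\|r\|^3 .
\end{equation}

The operator $\A^\beta$ carries information to the receiver without delay, a feature
familiar from the fractional Calder\'on problem \cite{GSU}. To exploit it we write
\[
s^{2-\alpha}\frac{s^2}{\omega}=s^{2-\alpha}-\lambda s^{-\alpha}-b\lambda^\beta
+\frac{(\lambda+b\lambda^\beta s^\alpha)^2}{s^\alpha\omega}.
\]
The first two terms are local in space. For $\Re s\ge1$ the last is bounded by
$C(1+\lambda)^2/\Re s$. For $v\in H^6_{\Omega_0}$, the formula
$\lambda^\beta=\frac\beta{\Gamma(1-\beta)}\int_0^\infty(1-e^{-t\lambda})t^{-1-\beta}dt$
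gives
\[
-b(\A^\beta v)(x_0)=\int\Theta v\,dx,\qquad
\Theta(x)=\frac{b\beta}{\Gamma(1-\beta)}\int_0^\infty p_t(x_0,x)\,t^{-1-\beta}dt .
\]
Here $p_t$ is the Dirichlet heat kernel, so $\Theta$ is smooth and positive on
$\Omega\setminus\{x_0\}$. Let $t_*\le\min\{1,T\}$. By \eqref{eq:mult} with $\sigma=1/t_*$
and the embedding $V\subset C(\overline\Omega)$,
\begin{equation}\label{eq:instant}
\Bigl\|\partial_t^{2-\alpha}(\G v)(x_0,\cdot)-\int\Theta v\,dx\Bigr\|_{L^2(0,t_*)}
\le Ct_*\|v\|_{L^2(0,t_*;H^6)}
\end{equation}
for all $v\in C_c^\infty((0,t_*);H^6_{\Omega_0})$.

We now scan through spatial patterns within the time $t_*$. With $\zeta$ and $\varrho$ as
in Section~\ref{sec:linear}, let $f_1,\dots,f_L$, $L\le CN^d$, list the functions
\[
\zeta\cos\tfrac{\xi\cdot x}2,\qquad\zeta\cos\bigl(\tfrac{\xi\cdot x}2-\tfrac\pi4\bigr),
\qquad\xi\in\tfrac\pi\varrho\mathbb Z^d,\ |\xi|\le N .
\]
Their squares on $\Omega_0$ are $\frac12(1+\cos\xi\cdot x)$ and
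$\frac12(1+\sin\xi\cdot x)$. So the numbers $c_j=\int\Theta\kappa f_j^2dx$ give the
Fourier coefficients of $\Theta\kappa$ on $(-\varrho,\varrho)^d$ for $|\xi|\le N$. Take
$\chi\in C_c^\infty(0,1)$ with $\int\chi^3=1$, put $\chi_j(t)=\chi(Lt/t_*-j+1)$, and
define
\[
u_0=\epsilon\sum_j\chi_j(t)f_j(x),\qquad r=\omega(\A,\partial_t)u_0,\qquad
c_j^\delta=\frac L{\epsilon^2t_*}\int\chi_j\,\partial_t^{2-\alpha}
\bigl(h^\delta-u_0(x_0,\cdot)\bigr)dt .
\]
Below, $p$ denotes a sufficiently large absolute constant. We have
$\|r\|\le C\epsilon(N/t_*)^p$. Writing
$\partial_t^{2-\alpha}=\partial_t^3\partial_t^{-\alpha}\partial_t^{-1}$ and integrating
by parts defines the last integral for $L^2$ data, and shows that
\[
\Bigl|\int\chi_j\partial_t^{2-\alpha}y\,dt\Bigr|
\le C(N/t_*)^p\|\partial_t^{-1}y\|_{L^2(0,t_*)} .
\]
The $\chi_j$ have disjoint supports, so $\kappa u_0^2=\epsilon^2\sum_j\chi_j^2\kappa f_j^2$.
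Suppose that $\|r\|\le R_0$ and $\|h^\delta-F_r(\kappa)\|_{L^2(0,T)}\le\delta$. We test
\eqref{eq:instant} for $v=\kappa u_0^2$ with $\chi_j$ and use \eqref{eq:cubic}. After
enlarging $p$, this gives
\[
|c_j^\delta-c_j|\le Ct_*N^6\sqrt L+C(N/t_*)^p\bigl(\epsilon+\delta\epsilon^{-2}\bigr).
\]
Choose $\epsilon=\delta^{1/3}$, $t_*=N^{-m-10}$ and $N=\delta^{-\nu}$, where
$1/\nu=3(p(m+11)+m+2)$. Then $\|r\|\to0$ as $\delta\to0$, and
$|c_j^\delta-c_j|\le CN^{-m-2}$. Let $\kappa^\delta$ be the truncated Fourier series
formed from the $c_j^\delta$, divided by $\Theta$. Since $\Theta\kappa$ is bounded in
$H^m$, we get $\|\kappa^\delta-\kappa\|_{L^2(\Omega_0)}\le CN^{-m}$.

\begin{theorem}\label{th:space}
Let $D=b\A^\beta\partial_t^\alpha$ with $b>0$, $\alpha,\beta\in(0,1)$ and Dirichlet
conditions. Let $m\ge6$, $M,T>0$ and $\Sigma=\{x_0\}$ with
$x_0\in\Omega\setminus\overline{\Omega_0}$. There are $\nu,C,\delta_0>0$ and, for each
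$\delta\in(0,\delta_0)$, a source $r$ with $\|r\|\le1$ such that for all $\kappa\in\K$
\[
\|h^\delta-F_r(\kappa)\|_{L^2(0,T)}\le\delta\quad\Longrightarrow\quad
\|\kappa^\delta-\kappa\|_{L^2(\Omega_0)}\le C\delta^{m\nu}.
\]
\end{theorem}

Proposition~\ref{prop:point} shows that this fails for $\beta=1$, whatever bounded source
is used. For such experiments the order in space, and not the order in time, decides
between H\"older stability and severe ill-posedness.

\end{document}
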